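\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\N{\mathbb N}\def\C{\mathbb C}
\def\O{\mathcal O}\def\B{\mathcal B}\def\R{\mathcal R}\def\D{\mathcal D}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ep{\varepsilon}
\def\la{\lambda}\def\si{\sigma}\def\De{\Delta}\def\io{\iota}
\def\CT{\operatorname{CT}}\def\ev{\operatorname{ev}}\def\GW{\mathrm{GW}}

\begin{document}

\title[Atkin's operator on mirror maps]{Atkin's operator on multivariate
mirror maps and $p$-adic expansions of Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the compactness of Atkin's operator $U_p$ from modular forms to
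mirror maps in any number of variables. For Calabi--Yau complete intersections
in products of projective spaces and every odd prime $p$, the mirror maps and
the periods, expanded in the canonical coordinates, lie in Banach spaces on
which $U_p$ is compact. It follows that their coefficients of index $p^km$ have
complete $p$-adic asymptotic expansions in $k$, and so do the instanton numbers
of the threefolds in this class. For the quintic threefold and $p\ge5$ we obtain
the result in every genus $g$: the series $\sum_k n_{g,p^km}T^k$ of
Gopakumar--Vafa invariants is meromorphic on all of $\C_p$, and $n_{g,p^km}$ is
eventually periodic in $k$ modulo each power of $p$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Dwork's work \cite{dworkihes} on $p$-adic cycles has two outcomes for the
canonical coordinate $q$ of a family of elliptic curves. The first is that $q$
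has integral Taylor coefficients. The second is that the map $q\mapsto q^p$
continues analytically some way into the supersingular discs. The second fact
makes Atkin's operator $U_p$ compact on overconvergent modular forms
\cite{dworkU,katz}. It explains the congruences of Lehner \cite{lehner} and of
Atkin and O'Brien \cite{ao} for the coefficients $c(m)$ of the invariant $j$,
and it gives an asymptotic expansion of $c(p^km)$ in powers of the eigenvalues
of $U_p$ (see \cite{gm}).

Lian and Yau \cite{ly} began the study of how much of the arithmetic of $j$ is
shared by the mirror maps of Calabi--Yau varieties. For integrality, much is
now known. The one-variable results of Lian and Yau and of Zudilin \cite{zud}
were carried over to several variables by Krattenthaler and Rivoal \cite{kr},
and criteria were found by Delaygue \cite{dela} and by Delaygue, Rivoal and
Roques \cite{drr}; see \cite{bs} for the general toric problem. The integrality
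of instanton numbers was studied $p$-adically by Kontsevich, Schwarz and
Vologodsky \cite{ksv} and by Beukers and Vlasenko \cite{bv}. It was proved in
all genera by Ionel and Parker \cite{ip}, whose theorem is used in \cite{blp}
to construct Frobenius structures on quantum connections. These results
correspond to the first of Dwork's two outcomes. We are not aware of any
counterpart of the spectral theory of $U_p$ for a mirror map that is not
automorphic, even in one variable. The purpose of this paper is to provide one,
and to draw its consequences for curve counting.

\subsection{A compactness theorem in several variables}

The classical theory rests on three facts:
\begin{enumerate}
\item[(A1)] Dwork's operator $\psi$, a left inverse of $z\mapsto z^p$, improves
overconvergence (cf.\ \cite{reich});
\item[(A2)] the lifting of Frobenius $q\mapsto q^p$ is overconvergent;
\item[(A3)] a compact operator has a meromorphic resolvent \cite{serre}.
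\end{enumerate}
For Calabi--Yau families, the lifting in (A2) has been constructed on the
ordinary locus \cite{bv3}, but no overconvergence is available. We shall not
use this lifting at all. Instead, the functions that may fail to be
overconvergent are treated as independent variables, on which Frobenius acts by
a contraction. For the logarithmic derivatives of the holomorphic period, this
idea comes from Wan's proof of Dwork's conjecture on unit root zeta functions
\cite{wan1,wan2}. The new step is to absorb also the discrepancy between
$q(z)^p$ and $q(z^p)$. We do this with a second set of variables, which records
the index of the coefficient being extracted. It contracts because this index
is multiplied by $p$.

We use multi-index notation, with $\N=\Z_{\ge0}$. The letters $z,q,\ep$ denote
$d$-tuples of variables, $z^p=(z_1^p,\dots,z_d^p)$,
$\theta_i=z_i\,\partial/\partial z_i$, and $|\al|=\al_1+\dots+\al_d$. The
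unit vectors are $e_1,\dots,e_d$. Throughout, $p$ is an odd prime and $v$ is
the $p$-adic valuation. Laurent series have exponents bounded below. Atkin's
operator is
$$
U_p\sum_m c(m)q^m=\sum_m c(pm)q^m .
$$
We call a Laurent series \emph{$U_p$-compact} if it belongs to a
$\Q_p$-Banach space of Laurent series on which every coefficient is a
continuous functional and on which $U_p$ acts as a compact operator.

Let $\rho\ge1$, and let $I(z,\ep)$ be a power series in $z$ with coefficients
in $\Q_p[\ep]/(\ep_1,\dots,\ep_d)^{\rho+1}$ such that $I(0,\ep)=1$. For
$\al\in\N^d$ put
$$
I_\al(z,\ep)=(\theta+\ep)^\al I(z,\ep)=\sum_{|\ga|\le\rho}I_{\al,\ga}(z)\,\ep^\ga .
$$
We write $F=I_{0,0}$ and $G_i=I_{0,e_i}$. The \emph{canonical coordinates} and
their Jacobian are
$$
q_i=z_i\exp(G_i/F),\qquad J=\det(\theta_j\log q_i)_{1\le i,j\le d}.
$$
Let $\R$ be the $\Q_p$-algebra generated by the $z_i^{\pm1}$, by $1/F$, by all
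$I_{\al,\ga}$, and by the inverses of all polynomials in $\Z_p[z]$ whose
constant term is a unit. Each element of $\R[1/J]$ can be expanded as a Laurent
series in $q$. The expansions of the $z_i$ are the \emph{mirror maps}.

\begin{theo}\label{theo:1}
Suppose that
\begin{equation}\label{eq:frob}
I(z,p\ep)=\Gamma(\ep)\sum_{\be\in\N^d}B_\be(z)\,I_\be(z^p,\ep),
\qquad B_\be=\sum_{n\in\N^d,\,j\in\N}b_{\be,n,j}\,z^n\De^{-j},
\end{equation}
where $\Gamma(\ep)=1+O(\ep^2)$, where $\De\in\Z_p[z]$ has unit constant term,
and where the $b_{\be,n,j}\in\Z_p$ have the following properties:
\begin{enumerate}
\item[$(i)$] $v(b_{\be,n,j})\ge\delta(|\be|+|n|+j)-C$ for some constants
$\delta>0$ and $C\ge0$;
\item[$(ii)$] $p\mid b_{\be,n,j}$ whenever $\be\ne0$.
\end{enumerate}
Then the $q$-expansion of every element of $\R$ is $U_p$-compact. The same
holds for every element of $\R[1/J]$ if, in addition,
\begin{enumerate}
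\item[$(iii)$] $p^2\mid b_{\be,n,j}$ whenever $|\be|\ge2$.
\end{enumerate}
\end{theo}

Say that a $\Q_p$-valued function $c$ of the index $m$ has \emph{property
(M)} if there is an entire function $D(T)\in1+T\Q_p[[T]]$ such that
$$
D(T)\sum_{k\ge0}c(p^km)\,T^k\quad\text{is entire for every }m .
$$

\begin{prop}\label{prop:1}
$(a)$ The coefficients of a $U_p$-compact series have property (M).

$(b)$ Let $c$ have property (M). There are $\la_1,\la_2,\ldots\in\C_p^\times$,
independent of $m$ and either finite in number or tending to $0$, and
polynomials $P_{i,m}$, such that for every $h>0$ and every $m$,
$$
\Big|c(p^km)-\sum_{v(\la_i)\le h}P_{i,m}(k)\,\la_i^k\Big|_p=O(p^{-hk})
\qquad(k\to\infty).
$$

$(c)$ If moreover $c$ takes its values in $\Z_p$, then for each $s\ge1$ there
is $t\ge1$, independent of $m$, with $c(p^{k+t}m)\equiv c(p^km)\pmod{p^s}$ for
all $k\ge k_0(s,m)$. In particular, $\lim_{k\to\infty}c(p^{k!}m)$ exists in
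$\Z_p$.
\end{prop}

\subsection{A family of GKZ functions and their mirror maps}

Take $N^{(1)},\dots,N^{(r)}\in\N^d$, put $s_i=\sum_jN_i^{(j)}$, and define
\begin{equation}\label{eq:I}
I(z,\ep)=\sum_{m\in\N^d}A(m;\ep)z^m,\qquad
A(m;\ep)=\frac{\prod_{j=1}^r\prod_{l=1}^{N^{(j)}\cdot m}(N^{(j)}\cdot\ep+l)}
{\prod_{i=1}^d\prod_{l=1}^{m_i}(\ep_i+l)^{s_i}},
\end{equation}
truncated in $\ep$ at an arbitrary order $\rho\ge 1$. Then $F$, $G_i$ and $q_i$
are the series of \cite{kr}.

\begin{theo}\label{theo:2}
For the series \eqref{eq:I} and every odd prime $p$, the $q$-expansion of every
element of $\R$ is $U_p$-compact. For $p\ge5$, this holds for every element of
$\R[1/J]$.
\end{theo}

The mirror maps $z_i(q)$ have integer coefficients by \cite[Corollary~1]{kr}.
Hence we obtain the following.

\begin{coro}\label{cor:1}
For every odd prime $p$, all conclusions of Proposition~\ref{prop:1} hold for
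the Taylor coefficients of the mirror maps $z_1(q),\dots,z_d(q)$ attached to
\eqref{eq:I}.
\end{coro}

\begin{Remarks}
(a) No prime of bad reduction is excluded, apart from $2$. Our argument does
not cover $p=2$.

(b) We do not determine the numbers $\la_i$, and we do not prove that
infinitely many of them occur. Corollary~\ref{cor:3}$(b)$ shows that the
expansions are not all trivial.
\end{Remarks}

\subsection{Consequences for curve counting}

For a Calabi--Yau threefold, the Gromov--Witten invariants $\GW_{g,m}$ of genus
$g$ and degree $m\neq0$ determine the Gopakumar--Vafa invariants $n_{g,m}$
through
\begin{equation}\label{eq:gv}
\sum_{g,m}\GW_{g,m}\,x^{2g-2}q^m=\sum_{g,m}\sum_{l\ge1}\frac{n_{g,m}}l
\Big(2\sin\frac{lx}2\Big)^{2g-2}q^{lm}.
\end{equation}
The $n_{g,m}$ are integers \cite{ip}, and the $n_{0,m}$ are the instanton
numbers.

\medskip
(1) Let $X\subset\mathbb P^{s_1-1}\times\dots\times\mathbb P^{s_d-1}$, with all
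$s_i\ge2$, be a smooth three-dimensional complete intersection of hypersurfaces
of multidegrees $N^{(1)},\dots,N^{(r)}$. Curves are counted by their multidegree
$m\in\N^d$.

\begin{coro}\label{cor:2}
For every odd prime $p$, the instanton numbers $n_{0,m}$ of $X$ have property
(M). They therefore satisfy $(b)$ and $(c)$ of Proposition~\ref{prop:1}.
\end{coro}

This covers, for instance, the hypersurface of bidegree $(3,3)$ in
$\mathbb P^2\times\mathbb P^2$. As an illustration in one variable, the
instanton numbers of the quintic in degrees $1$, $3$, $9$ are \cite{cdgp}
$$
2875,\qquad 317206375,\qquad 503840510416985243645106250,
$$
and their residues modulo $9$ are $4$, $7$, $7$.

\medskip
(2) For the quintic threefold we reach all genera.

\begin{coro}\label{cor:3}
Let $n_{g,m}$ be the Gopakumar--Vafa invariants of the quintic threefold.

$(a)$ For every prime $p\ge5$ and every $g\ge0$, the function $m\mapsto
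n_{g,m}$ has property (M). It therefore satisfies $(b)$ and $(c)$ of
Proposition~\ref{prop:1}.

$(b)$ For every prime $p\ge7$ there are $g\in\{0,2\}$ and $m\ge1$ such that
$n_{g,p^km}$ does not tend to $0$ in $\Z_p$ as $k\to\infty$.
\end{coro}

(3) Theorem~\ref{theo:1} is not restricted to hypergeometric series. For $d=1$,
a Frobenius structure $\sum_jA_j(z)\theta^j$ on a Calabi--Yau operator, acting
on the series $y(z^p)$ as in \cite{bv}, gives a relation \eqref{eq:frob} with
$B_j=p^jA_j$, provided it is normalised so that $\Gamma$ has no linear term. The
theorem applies whenever the $A_j$ are $p$-integral and overconvergent away from
a polynomial $\De$ as above.

\medskip
Section~\ref{sec:outline} reduces Theorem~\ref{theo:1} to five lemmas, which
are proved in Sections~\ref{sec:l1}--\ref{sec:l5}. Theorem~\ref{theo:2} is
deduced in Section~\ref{sec:th2}. The last two sections contain the proofs of
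Proposition~\ref{prop:1} and of Corollaries~\ref{cor:2} and~\ref{cor:3}.

\section{Outline of the proof of Theorem~\ref{theo:1}}\label{sec:outline}

Write $f^\si(z)=f(z^p)$ and $\psi\sum c_nz^n=\sum c_{pn}z^n$, and let $\CT$
denote the constant term in $z$. Then
\begin{equation}\label{eq:psi}
\psi(f_1f_2^\si)=\psi(f_1)f_2,\qquad \CT(f_1f_2^\si)=\CT(\psi(f_1)f_2).
\end{equation}
By the Lagrange inversion formula \cite{good}, the coefficient of $q^m$ in a
Laurent series $f$ is
\begin{equation}\label{eq:lag}
[q^m]f=\CT(fJq^{-m}).
\end{equation}
We shall construct a compact operator that carries the right-hand side at index
$pm$ to an expression of the same kind at index $m$.

For $a>0$, let $\O_a\subset\Q_p[[z]]$ consist of the sums
$f=\sum c_{n,j}z^n\De^{-j}$ with $v(c_{n,j})-a(|n|+j)\to\infty$. Let $V_a(f)$
be the supremum, over all such representations, of
$\min\big(v(c_{n,j})-a(|n|+j)\big)$. Every Taylor coefficient of $f$ has
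valuation at least $V_a(f)$. The ring $\O_a$ is the quotient of a weighted Tate
algebra by a closed ideal, so it is a Banach algebra, and
\begin{equation}\label{eq:V}
V_a(f_1f_2)\ge V_a(f_1)+V_a(f_2),\qquad
V_a(\theta_if)\ge V_a(f)-a(1+\deg\De).
\end{equation}
The hypotheses of the theorem persist, with a smaller $\delta$, if $\De$ is
multiplied by a polynomial in $\Z_p[z]$ with unit constant term. We shall
enlarge $\De$ in this way finitely many times. From now on, $C$ denotes a
constant that may change from one formula to the next.

\begin{lem}\label{lem:1}
$(a)$ For small $a$, the map $\psi$ sends $\O_a$ into $\O_{pa}$, and
$V_{pa}(\psi f)\ge V_a(f)-1$.

$(b)$ Let $M\in\O_{a_0}$ satisfy $V_{a_0}(M)>-1$ and $M(0)=1$. After enlarging
$\De$, we have $M^{-1}\in\O_a$ and $V_a(M^{-1})\ge-Ca$ for all small $a$.
\end{lem}

Applying $(\theta+p\ep)^\al$ to \eqref{eq:frob} gives
\begin{equation}\label{eq:frobal}
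I_\al(z,p\ep)=\Gamma(\ep)\sum_\be B_{\al\be}(z)I_\be(z^p,\ep),\qquad
B_{\al\be}=\sum_{\ga\le\al,\ \ga\le\be}\binom\al\ga p^{|\ga|}\,
\theta^{\al-\ga}B_{\be-\ga}.
\end{equation}
These sums converge coefficientwise. Indeed, the coefficient of $z^n$ in
$I_{\be,\ga}$ is a $\Z$-linear combination of the coefficients of $z^n$ in the
finitely many series $I_{0,\ga'}$, and so is bounded independently of $\be$.
Put $F_\al=I_{\al,0}$ and $G_\al=(I_{\al,e_1},\dots,I_{\al,e_d})$. Since
$\Gamma$ has no linear term,
\begin{equation}\label{eq:FG}
F_\al=\sum_\be B_{\al\be}F_\be^\si,\qquad pG_\al=\sum_\be B_{\al\be}G_\be^\si .
\end{equation}
Order $\N^d$ so that it begins with $0,e_1,\dots,e_d$. For a set $S\subset\N^d$
with $d+1$ elements, let $W_S$ be the determinant with rows $(F_\al,G_\al)$,
$\al\in S$. For $S_0=\{0,e_1,\dots,e_d\}$, column operations give
$$
W:=W_{S_0}=F^{d+1}J .
$$

Consider an index set with a base element $0$, in which each index $\io$ has a
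size $|\io|\in\N$. Assume that $|\io|\ge1$ for $\io\ne0$, and that there are
finitely many indices of each size. We call $(\Omega_\io)$ a \emph{Frobenius
family} if $\Omega_0(0)=1$, $\Omega_\io(0)=0$ for $\io\neq0$, and
\begin{equation}\label{eq:fam}
\Omega_\io=\sum_\la M_{\io\la}\Omega_\la^\si,\qquad
V_a(M_{\io\la})\ge\mathbf 1_{\la\ne0}+b|\la|-C(b+a+a|\io|).
\end{equation}
The inequality is required for all small $a>0$ and $b\ge0$, uniformly in $\io$
and $\la$.

\begin{lem}\label{lem:2}
The $F_\al$ form a Frobenius family with matrix $(B_{\al\be})$. Under $(iii)$,
the $W_S$ form a Frobenius family with base element $S_0$ and sizes
$|S|=\sum_{\al\in S}|\al|$. In any Frobenius family, $\Omega_\io$ and
$M_{\io\la}$ lie in $\Z_p[[z]]$, and $M_{\io\la}\in p\Z_p[[z]]$ for $\la\ne0$.
\end{lem}

Setting $z=0$ in \eqref{eq:fam} gives $M_{00}(0)=1$. We enlarge $\De$ so that
Lemma~\ref{lem:1}$(b)$ applies to $M_{00}$ for the families just named. Next put
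$$
u=F/F^\si,\qquad \xi_\al=F_\al/F,\qquad \tau=G_0/F,\qquad
w_\al=G_\al/F-\xi_\al\tau .
$$
Here $\tau$ and $w_\al$ are $d$-tuples, $w_0=0$, and $q_i=z_ie^{\tau_i}$.

\begin{lem}\label{lem:3}
The components of $w_\al$ lie in $\Z_p[[z]]$, and
$$
p\tau-\tau^\si=u^{-1}\sum_{\be\ne0}B_{0\be}w_\be^\si,\qquad
pw_\al=u^{-1}\sum_{\be\ne0}B_{\al\be}w_\be^\si-\xi_\al(p\tau-\tau^\si).
$$
\end{lem}

We now introduce three sets of indeterminates:
\begin{itemize}
\item $X_\io$, of weight $|\io|$, for each index $\io\ne0$ of the family
$(F_\al)$ and, under $(iii)$, of the family $(W_S)$;
\item $Y_\al$, of weight $|\al|$, for $\al\ne0$;
\item $Z_{\al,\ga}$, of weight $|\al|$, for $\al\in\N^d$ and $|\ga|\le\rho$.
\end{itemize}
Let $|\mu|$ be the weight of a monomial $\mu$ in these variables. Let
$\B_{a,b}$ be the Banach algebra of series $\Phi=\sum_\mu\Phi_\mu\mu$ with
$\Phi_\mu\in\O_a$ and $V_a(\Phi_\mu)-b|\mu|\to\infty$, equipped with
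$$
V_{a,b}(\Phi)=\min_\mu\big(V_a(\Phi_\mu)-b|\mu|\big).
$$
Let $\B^e_{a,b}$ be the closed subspace of series of degree at most $e$ in the
$Z$'s. The operator $\psi$ acts on such series through the coefficients
$\Phi_\mu$.

For each of the Frobenius families put
$T_\io=M_{\io0}+\sum_{\la\ne0}M_{\io\la}X_\la$. Write $\mathsf u$ for the $T_0$
of the family $(F_\al)$, and $\mathsf u'$ for the $T_0$ of the family $(W_S)$.
With $\Gamma(\ep)=\sum\Gamma_\ga\ep^\ga$, define
\begin{gather*}
X_\io^*=T_\io/T_0,\qquad \eta=\mathsf u^{-1}\sum_{\be\ne0}B_{0\be}Y_\be,\qquad
Y_\al^*=\mathsf u^{-1}\sum_{\be\ne0}B_{\al\be}Y_\be-X_\al^*\eta,\\
Z_{\al,\ga}^*=p^{-|\ga|}\mathsf u^{-1}\sum_\be\sum_{\ga'\le\ga}
\Gamma_{\ga-\ga'}B_{\al\be}Z_{\be,\ga'} .
\end{gather*}
Fix $e\in\N$, $\nu\in\N^d$ and $\kappa,\kappa'\in\Z$. If $(iii)$ is not
assumed, take $\kappa'=0$ and omit $\mathsf u'$ below.

\begin{lem}\label{lem:4}
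There are $a,b>0$ such that the formula
$$
L\Phi=\psi\Big(z^{(p-1)\nu}\,\mathsf u^\kappa\,\mathsf u'^{\,\kappa'}\,
e^{-\eta}\,\Phi(X^*,Y^*,Z^*)\Big)
$$
defines a compact operator on $\B^e_{a,b}$.
\end{lem}

For $m\in\Z^d$, let $\ev_m$ denote the substitution
$$
X_\io\mapsto\Omega_\io/\Omega_0,\qquad Y_\al\mapsto m\cdot w_\al,\qquad
Z_{\al,\ga}\mapsto I_{\al,\ga}/F,
$$
and put
$$
\ell_m(\Phi)=\CT\big(z^{-\nu}F^\kappa W^{\kappa'}\ev_m(\Phi)\,q^{-m}\big).
$$

\begin{lem}\label{lem:5}
Each $\ell_m$ is a continuous functional on $\B^e_{a,b}$, and
$\ell_{pm}(\Phi)=\ell_m(L\Phi)$.
\end{lem}

Theorem~\ref{theo:1} follows from these lemmas. Let $f\in\R$, or, under
$(iii)$, let $f\in\R[1/J]$. Recall that $J=W/F^{d+1}$ and that $W$ is a
polynomial in the $I_{\al,\ga}$. Hence, after enlarging $\De$, the product $fJ$
is a finite sum of terms
$$
z^{-\nu}F^\kappa W^{\kappa'}\,\Phi\big((I_{\al,\ga}/F)_{\al,\ga}\big),
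$$
where $\Phi$ is a polynomial in the $Z$'s over $\Q_p[z,1/\De]$, and where
$\kappa'=0$ if $f\in\R$. Attach to each term its space $\B^e_{a,b}$, its
operator $L$ and its functionals $\ell_m$. Let $\B$ be the direct sum of these
spaces, on which $L$ acts diagonally and $\ell_m$ by summation. Define
$$
\ell(\Phi)=\sum_m\ell_m(\Phi)q^m\qquad(\Phi\in\B).
$$
This is a Laurent series, since in each summand $\ell_m=0$ unless $m\ge-\nu$.
By \eqref{eq:lag}, $f\in\ell(\B)$. By Lemma~\ref{lem:5}, $\ker\ell$ is closed and
$U_p\circ\ell=\ell\circ L$. Thus $\ell(\B)\cong\B/\ker\ell$ is a Banach space
with continuous coefficient functionals, and $U_p$ is compact on it by
Lemma~\ref{lem:4}. \qed

\section{Proof of Lemma~\ref{lem:1}}\label{sec:l1}

$(a)$ Put $K=(\De^p-\De^\si)/p\in\Z_p[z]$ and $c=1+\deg\De$. Write $j=pl-s$ with
$0\le s<p$. Then $\De^{-j}=\De^s(\De^\si+pK)^{-l}$, so \eqref{eq:psi} gives
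$$
\psi(z^n\De^{-j})=\sum_{i\ge0}\binom{-l}{i}p^i\,\psi(z^n\De^sK^i)\,\De^{-l-i}.
$$
The $i$-th summand is $p^i$ times a $\Z_p$-linear combination of terms
$z^{n'}\De^{-j'}$ with $|n'|+j'\le(|n|+j)/p+c(i+1)$. Its $V_{pa}$ is therefore
at least $i-a(|n|+j)-pac(i+1)$. If $pac<1$, this bound tends to infinity with
$i$ and is at least $-a(|n|+j)-1$. The claim follows.

$(b)$ Since $V_{a_0}(M)>-1$, there is a representation of $M$ with
$v(c_{n,j})>a_0(|n|+j)-1$. In particular all $c_{n,j}$ lie in $\Z_p$. The
finitely many terms with unit coefficient add up to $H=P\De^{-j}$, where
$P\in\Z_p[z]$ and $P(0)$ is a unit. Replace $\De$ by $\De P$. Then
$H^{-1}\in\Z_p[z,1/\De]$, so $V_a(H^{-1})\ge-Ca$. The coefficients of $M-H$ are
divisible by $p$ and their valuations grow at least linearly, so
$V_a(M-H)\ge1/2$ for small $a$. Hence the series
$M^{-1}=H^{-1}\sum_{i\ge0}\big((H-M)/H\big)^i$ converges in $\O_a$ and satisfies
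the stated bound. \qed

\section{Proofs of Lemmas~\ref{lem:2} and~\ref{lem:3}}

{\sc Proof of Lemma~\ref{lem:2}.}
Let $\epsilon(\be)=\min(|\be|,2)$ if $(iii)$ is assumed, and
$\epsilon(\be)=\min(|\be|,1)$ otherwise. The valuation $v_0$ of a non-zero
$b_{\be,n,j}$ satisfies $v_0\ge\epsilon(\be)$ and
$|\be|+|n|+j\le(v_0+C)/\delta$. For $a+b<\delta$ we get
$$
v_0-a(|n|+j)-b|\be|\ge v_0-\frac{(a+b)(v_0+C)}\delta
\ge\epsilon(\be)-\frac{(a+b)(2+C)}\delta .
$$
Thus $V_a(B_\be)\ge\epsilon(\be)+b|\be|-C(a+b)$. For $\ga\le\be$ and
$0\le b\le1$ we have
$$
|\ga|+\epsilon(\be-\ga)-b|\ga|\ge\epsilon(\be)-2b,
$$
as one sees by treating $|\ga|\le2$ and $|\ga|>2$ separately. With \eqref{eq:V}
and \eqref{eq:frobal}, this yields
\begin{equation}\label{eq:Bab}
V_a(B_{\al\be})\ge\epsilon(\be)+b|\be|-C(b+a+a|\al|).
\end{equation}
Together with \eqref{eq:FG}, this proves the assertion on the $F_\al$.

Now assume $(iii)$. By \eqref{eq:FG} and the Cauchy--Binet formula,
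$$
W_S=\sum_{S'}M_{SS'}W_{S'}^\si,\qquad
M_{SS'}=p^{-d}\det(B_{\al\be})_{\al\in S,\,\be\in S'} .
$$
The sum $\sum_{\be\in S'}\epsilon(\be)$ equals $d$ for $S'=S_0$ and is at least
$d+1$ for all other $S'$. Hence \eqref{eq:Bab} implies the inequality in
\eqref{eq:fam}. The constant terms of the $W_S$ are as required, because
$I_\al(0,\ep)=\ep^\al$.

Finally, take $b=0$ and let $a\to0$ in \eqref{eq:fam}. We find that
$M_{\io\la}\in\Z_p[[z]]$, and that $p$ divides $M_{\io\la}$ for $\la\ne0$. For
$n\ne0$, the coefficient of $z^n$ in $\sum_\la M_{\io\la}\Omega_\la^\si$
involves only coefficients of the $\Omega_\la$ of total degree less than $|n|$.
Induction on the degree gives $\Omega_\io\in\Z_p[[z]]$. \qed

\medskip
{\sc Proof of Lemma~\ref{lem:3}.}
Substitute $G_\be=F(w_\be+\xi_\be\tau)$ in the second relation of
\eqref{eq:FG}, and divide by $F=uF^\si$. The first relation says that
$u^{-1}\sum_\be B_{\al\be}\xi_\be^\si=\xi_\al$. Therefore
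$$
p(w_\al+\xi_\al\tau)=u^{-1}\sum_{\be\ne0}B_{\al\be}w_\be^\si+\xi_\al\tau^\si .
$$
The case $\al=0$ is the first identity of the lemma, and the general case is the
second. Combining them, we obtain
$$
w_\al=u^{-1}\sum_{\be\ne0}\frac{B_{\al\be}-\xi_\al B_{0\be}}p\,w_\be^\si .
$$
By Lemma~\ref{lem:2}, the coefficients of this recursion lie in $\Z_p[[z]]$.
The components of $w_\al(0)$ are $0$ or $1$. Induction on the degree, as above,
shows that $w_\al$ is $p$-integral. \qed

\section{Proof of Lemma~\ref{lem:4}}

We abbreviate $V=V_{a,2b}$. Fix $b>0$ so small that \eqref{eq:fam} holds with
$3b$ in place of $b$, and such that $3Cb\le1/4$. For $\la\ne0$ we then have
$$
V_a(M_{\io\la})-2b|\la|\ge\tfrac34+b|\la|-Ca(1+|\io|).
$$
So $\sum_{\la\ne0}M_{\io\la}X_\la$ belongs to $\B_{a,2b}$ and has
$V\ge\frac34-Ca(1+|\io|)$. The same holds for the sums over $\be\ne0$ in the
definitions of $\eta$, $Y_\al^*$ and $Z^*_{\al,\ga}$. For the base column,
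\eqref{eq:fam} with $0$ in place of $b$ gives
$V_a(M_{\io0})\ge-Ca(1+|\io|)$. Writing
$$
T_0=M_{00}\Big(1+M_{00}^{-1}\sum_{\la\ne0}M_{0\la}X_\la\Big)
$$
and using Lemma~\ref{lem:1}$(b)$, we see that $T_0$ is invertible for small
$a$, with $V(T_0^{\pm1})\ge-Ca$. Consequently there are constants $C_1$, $C_2$,
independent of $a$ and of the indices, such that
\begin{gather*}
V(X_\io^*)\ge-C_1a|\io|,\qquad V(Y_\al^*)\ge-C_1a|\al|,\\
V(Z_{\al,\ga}^*)\ge-C_2-C_1a|\al|,\qquad V(\eta)\ge\tfrac34-C_1a .
\end{gather*}

Choose $a$ so small that $C_1a<\min(b,1/4)$ and that Lemma~\ref{lem:1}$(a)$
applies. Then $V(\eta)>1/2\ge1/(p-1)$, so $e^{-\eta}$ converges in $\B_{a,2b}$.
Every monomial $\mu$ of degree at most $e$ in the $Z$'s satisfies
$$
V\big(\mu(X^*,Y^*,Z^*)\big)\ge-b|\mu|-eC_2 .
$$
Since the $Z^*$'s are linear in the $Z$'s, and the $X^*$'s and $Y^*$'s do not
involve them, the substitution $\Phi\mapsto\Phi(X^*,Y^*,Z^*)$ is a bounded map
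from $\B^e_{a,b}$ to $\B^e_{a,2b}$. Multiplication by
$z^{(p-1)\nu}\mathsf u^\kappa\mathsf u'^{\,\kappa'}e^{-\eta}$ is bounded on
$\B^e_{a,2b}$. By Lemma~\ref{lem:1}$(a)$, we conclude that $L$ is bounded as a
map from $\B^e_{a,b}$ to $\B^e_{pa,2b}$.

It remains to see that the inclusion $\B^e_{pa,2b}\subset\B^e_{a,b}$ is compact.
An element with $V_{pa,2b}>0$ is a sum of terms $c\,z^n\De^{-j}\mu$ with
$c\in\Z_p$, each of which has
$$
V_{a,b}(c\,z^n\De^{-j}\mu)\ge(p-1)a(|n|+j)+b|\mu| .
$$
As the degree in the $Z$'s is bounded, the right-hand side lies below a given
bound for only finitely many $(n,j,\mu)$. Since $\Z_p$ is compact, the set of
these elements is totally bounded in $\B^e_{a,b}$. \qed

\section{Proof of Lemma~\ref{lem:5}}\label{sec:l5}

The series substituted for the $X$'s and $Y$'s lie in $\Z_p[[z]]$, by
Lemmas~\ref{lem:2} and~\ref{lem:3}. Modulo any fixed power of the ideal
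$(z_1,\dots,z_d)$, the series substituted for the $Z$'s are uniformly bounded,
by the observation following \eqref{eq:frobal}. As the degree in the $Z$'s is
at most $e$, each Taylor coefficient of $\ev_m(\Phi)$ is a continuous functional
of $\Phi$. Hence so is $\ell_m(\Phi)$.

Let $\ev_m^\si$ be the substitution that replaces each variable by the image
under $\si$ of its value under $\ev_m$, and that leaves the coefficients
$\Phi_\mu$ unchanged. It is continuous in the same sense. From \eqref{eq:fam},
Lemma~\ref{lem:3} and \eqref{eq:frobal} we read off
\begin{gather*}
\ev_m^\si(\mathsf u)=F/F^\si,\qquad \ev_m^\si(\mathsf u')=W/W^\si,\qquad
\ev_m^\si(\eta)=m\cdot(p\tau-\tau^\si),\\
\ev_m^\si(X_\io^*)=\Omega_\io/\Omega_0,\qquad
\ev_m^\si(Y_\al^*)=pm\cdot w_\al,\qquad
\ev_m^\si(Z_{\al,\ga}^*)=I_{\al,\ga}/F .
\end{gather*}
The second line says that $\ev_m^\si\big(\Phi(X^*,Y^*,Z^*)\big)=\ev_{pm}(\Phi)$.
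Moreover,
$$
q^{-pm}=z^{-pm}e^{-pm\cdot\tau}=(q^{-m})^\si\,e^{-m\cdot(p\tau-\tau^\si)}
=(q^{-m})^\si\,\ev_m^\si(e^{-\eta}).
$$
Let $\Theta$ be the argument of $\psi$ in the definition of $L\Phi$. The
identities above combine to
$$
z^{-\nu}F^\kappa W^{\kappa'}\ev_{pm}(\Phi)\,q^{-pm}
=\big(z^{-\nu}F^\kappa W^{\kappa'}q^{-m}\big)^\si\ \ev_m^\si(\Theta).
$$
By \eqref{eq:psi}, we have $\psi(\ev_m^\si\Theta)=\ev_m(\psi\Theta)$. Taking
constant terms and using \eqref{eq:psi} once more, we obtain
$\ell_{pm}(\Phi)=\ell_m(L\Phi)$. \qed

\section{Theorem~\ref{theo:1} implies Theorem~\ref{theo:2}}\label{sec:th2}

We have to establish \eqref{eq:frob} for the series \eqref{eq:I}. As in the
work of Dwork and Boyarsky \cite{boy}, the tool is the $p$-adic gamma function.
The next lemma is a form of its classical analyticity, with the estimates that
we need. Let $\D$ be the ring of power series $\sum r_\be x^\be$ over $\Q_p$, in
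one or several variables, with $v(r_\be)\ge|\be|/8$ for all $\be$.

\begin{lem}\label{lem:6}
There is a series $E(x)$ with $E(0)=1$ and $E^{\pm1}\in\D$ such that
$$
E(x+1)=E(x)\prod_{l=1}^{p-1}\Big(1+\frac{px}l\Big).
$$
For $p\ge5$ we have $E\equiv1\pmod{p^2}$.
\end{lem}

\begin{proof}
Put $h_k=\sum_{l=1}^{p-1}l^{-k}\in\Z_p$. Let $S_k$ be the polynomial of degree
$k+1$ with $S_k(x+1)-S_k(x)=x^k$ and $S_k(0)=0$. It is a $\Z$-linear
combination of the polynomials $x(x-1)\cdots(x-j)/(j+1)$ with $j\le k$. Define
$$
\Lambda(x)=\sum_{k\ge1}(-1)^{k-1}\frac{p^kh_k}k\,S_k(x).
$$
The coefficients of the $k$-th term have valuation at least
$k-v(k)-\lfloor\log_p(k+1)\rfloor$. This is at least $\max(1,(k+1)/4)$. Indeed,
for $k\le4$ one checks it directly, and for $k\ge5$ it follows from
$k-2\log_3(k+1)\ge(k+1)/4$. Hence the coefficient of $x^j$ in $\Lambda$ has
valuation at least $1/2+j/8$. Since $v(n!)\le n/2$, the series
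$E^{\pm1}=e^{\pm\Lambda}$ lie in $\D$. The functional equation holds because
$\Lambda(x+1)-\Lambda(x)=\sum_l\log(1+px/l)$.

If $p\ge5$, the terms of $\Lambda$ with $k\ge2$ are divisible by $p^2$ by the
same bound. So is the first term, because $p\mid h_1$. Thus
$E\equiv1\pmod{p^2}$.
\end{proof}

Let $M,M'\in\N$. Separating the multiples of $p$ and using Lemma~\ref{lem:6}, we
get
$$
\prod_{l=1}^{pM+M'}(px+l)=p!^M\,\frac{E(x+M)}{E(x)}\,\prod_{l=1}^M(x+l)\,
\prod_{l=1}^{M'}\big(p(x+M)+l\big).
$$
Let $n\in\{0,\dots,p-1\}^d$ and $m\in\N^d$. We apply this identity to each
factor of $A(n+pm;p\ep)$. The powers of $p!$ cancel, because
$\sum_jN^{(j)}\cdot m=\sum_is_im_i$. The result is
\begin{equation}\label{eq:A}
A(n+pm;p\ep)=A(m;\ep)\,\frac{R_n(m+\ep)}{R_0(\ep)},
\end{equation}
where
$$
R_n(x)=\frac{\prod_{j=1}^r\Big(E(N^{(j)}\cdot x)\prod_{l=1}^{N^{(j)}\cdot n}
(pN^{(j)}\cdot x+l)\Big)}
{\prod_{i=1}^d\Big(E(x_i)\prod_{l=1}^{n_i}(px_i+l)\Big)^{s_i}} .
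$$
The integers $l$ in the denominator are $p$-adic units, so $R_n\in\D$. Write
$R_n(x)=\sum_\be r_{n,\be}x^\be$. Multiplying \eqref{eq:A} by $z^{n+pm}$ and
summing over $n$ and $m$, we obtain \eqref{eq:frob} with
$$
\De=1,\qquad \Gamma(\ep)=1/R_0(\ep),\qquad
B_\be(z)=\sum_{n\in\{0,\dots,p-1\}^d}r_{n,\be}\,z^n .
$$
We have $R_0(0)=1$, and the linear term of $R_0$ is
$E'(0)\big(\sum_jN^{(j)}\cdot\ep-\sum_is_i\ep_i\big)=0$. Conditions $(i)$ and
$(ii)$ follow from $v(r_{n,\be})\ge|\be|/8$, since valuations are integers. For
$p\ge5$, the series $R_n$ is congruent modulo $p^2$ to a power series in
$px_1,\dots,px_d$ over $\Z_p$, which gives $(iii)$. Theorem~\ref{theo:1} now
applies. \qed

\section{Proof of Proposition~\ref{prop:1}}

$(a)$ For a compact operator $U$ on a Banach space over $\Q_p$, the Fredholm
determinant $D(T)=\det(1-TU)$ is entire, and so is the operator-valued series
$D(T)\sum_kU^kT^k$ (see \cite[\S\S5--6]{serre}). Take $U=U_p$, apply this series
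to the given element, and extract the coefficient of $q^m$.

$(b)$ Let the $\la_i$ be the reciprocals of the zeros of $D$, and put
$A_m(T)=\sum_kc(p^km)T^k$. If we subtract from $A_m$ its principal parts at the
finitely many poles with $|T|_p\le p^h$, the remainder converges on the closed
disc of radius $p^h$. The principal part at $1/\la_i$ has the form
$\sum_kP_{i,m}(k)\la_i^kT^k$. This gives the expansion.

$(c)$ Let $Q\in1+T\Z_p[T]$ be the polynomial factor of $D$ that carries its
zeros on $|T|_p=1$. Its leading coefficient is a unit. Since $A_m\in\Z_p[[T]]$
has no pole in the open unit disc, $QA_m$ converges on the closed unit disc, so
its coefficients tend to $0$. The element $T$ is a unit in the finite ring
$\Z_p[T]/(p^s,Q)$. Hence $1-T^t\in(p^s,Q)$ for some $t\ge1$. All but finitely
many coefficients of $(1-T^t)A_m$ are therefore divisible by $p^s$. \qed

\section{Proofs of Corollaries~\ref{cor:2} and~\ref{cor:3}}

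Property (M) is preserved by finite linear combinations, and for $d=1$ by
$c(m)\mapsto c(m)/m$. It is also preserved by
$$
c(m)\longmapsto\tilde c(m)=\sum_{l\mid m}\mu(l)\,l^j\,c(m/l)\qquad(j\in\Z,\ m\ne0),
$$
where $\mu$ is now the M\"obius function. Indeed, if $p\nmid m$, then
$$
\sum_k\tilde c(p^km)T^k=(1-p^jT)\sum_{l\mid m}\mu(l)\,l^j\sum_kc(p^km/l)T^k,
$$
and the general case follows by a shift in $k$. By \eqref{eq:gv}, there are
rational numbers $c_{g,h}$ such that
$$
\sum_{l\mid m}\mu(l)\,l^{2g-3}\,\GW_{g,m/l}=n_{g,m}+\sum_{h<g}c_{g,h}\,n_{h,m}.
$$
So it suffices to prove property (M) for the Gromov--Witten invariants.

\medskip
{\sc Proof of Corollary~\ref{cor:2}.}
Take $\rho=3$, and interpret $\ep_1,\dots,\ep_d$ as the hyperplane classes on
$X$. The mirror theorem \cite{giv} gives
$$
\sum_{m\ne0}\GW_{0,m}\,q^m=-\frac12\int_X
\exp\Big(-\sum_i\ep_i\frac{G_i(z)}{F(z)}\Big)\frac{I(z,\ep)}{F(z)} .
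$$
The right-hand side is a polynomial in $1/F$ and the $I_{0,\ga}$. It lies in
$\R$, and we conclude by Theorem~\ref{theo:2} and
Proposition~\ref{prop:1}. \qed

\medskip
{\sc Proof of Corollary~\ref{cor:3}$(a)$.}
Here $d=r=1$ and $N^{(1)}=5$. Genus $0$ is covered by Corollary~\ref{cor:2}.
Put
$$
\mathcal P=\Q\big[(1-5^5z)^{\pm1},\ \xi_1,\ \xi_2,\ \xi_3,\ \theta J/J\big]
\subset\R[1/J].
$$
We use the polynomiality theorem, conjectured by Yamaguchi and Yau \cite{yy} and
proved by Chang, Guo and Li \cite{cgl}. It implies that
\begin{equation}\label{eq:cgl}
\sum_{m\ge1}m\,\GW_{1,m}\,q^m\in\Q+J^{-1}\mathcal P,\qquad
\sum_{m\ge0}\GW_{g,m}\,q^m\in F^{2g-2}\,\mathcal P\quad(g\ge2).
\end{equation}
The second sum includes the contribution of constant maps. All these series lie
in $\R[1/J]$, so Theorem~\ref{theo:2} applies for $p\ge5$. \qed

\medskip
{\sc Proof of Corollary~\ref{cor:3}$(b)$.}
Let $p\ge7$, and suppose that $n_{g,p^km}\to0$ for $g\in\{0,2\}$ and all
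$m\ge1$. Since
$$
\GW_{2,m}=\sum_{l\mid m}l\,\big(n_{2,m/l}+\tfrac1{240}n_{0,m/l}\big),
$$
we then have $\GW_{2,p^km}\to0$ for all $m\ge1$. On the other hand, the constant
maps contribute $c_0=\GW_{2,0}=-5/144\ne0$. We shall deduce that $F^{-2}$ is a
rational function modulo $p$, and then show that this is false.

\smallskip
{\sl First step.} Let $f=\sum_{m\ge0}\GW_{2,m}q^m$, and let $\De$ be divisible
by $1-5^5z$. We have $W=F^2J$ and $\theta W=W_{\{0,2\}}$, hence
$\theta J/J=W_{\{0,2\}}/W-2\xi_1$. By \eqref{eq:cgl} and \eqref{eq:lag}, it
follows that $f=\ell(\Phi)$ for a polynomial $\Phi$ in the $X$'s, in the space
$\B^0_{a,b}$ with $(\nu,\kappa,\kappa')=(0,0,1)$.

By Riesz theory \cite[\S7]{serre}, we can write $\Phi=\Phi_0+\Phi_1$. Here
$\Phi_0$ is killed by a power of $1-L$, and $\Phi_1$ lies in a closed $L$-stable
subspace on which $1-L$ is invertible. The principal part at $T=1$ of
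$\sum_k\GW_{2,p^km}T^k$ is then $\sum_k\ell_m(L^k\Phi_0)T^k$. It vanishes for
$m\ge1$ by our assumption, and it equals $c_0/(1-T)$ for $m=0$. Thus
$\ell(\Phi_0)=c_0$.

\smallskip
{\sl Second step.} Let $\widehat\O$ be the $p$-adic closure of
$\Z_p[z,1/\De]$ in $\Z_p[[z]]$. It is stable under $\theta$ and $\si$, and it
contains $M_{00}^{-1}$ and all $M_{\io\la}$. For each of the two families,
$$
\frac{\Omega_\io}{\Omega_0}=
\frac{M_{\io0}+\sum_{\la\ne0}M_{\io\la}(\Omega_\la/\Omega_0)^\si}
{M_{00}+\sum_{\la\ne0}M_{0\la}(\Omega_\la/\Omega_0)^\si},
$$
and $p\mid M_{\io\la}$ for $\la\ne0$. By induction on $s$, these quotients lie
in $\widehat\O+p^s\Z_p[[z]]$ for every $s$, and so they lie in $\widehat\O$.
In particular, $\theta F/F$, $\theta J/J$ and $w_\al/J=W_{\{0,\al\}}/W$ belong to
$\widehat\O$. Collecting the terms of $\Phi_0$ by their degree in the $Y$'s, we
find
$$
\ev_m(\Phi_0)=\sum_{j\ge0}m^jJ^jf_j,
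$$
where the $f_j\in\widehat\O[1/p]$ do not depend on $m$ and tend to $0$. By
\eqref{eq:lag}, and since $q\,d/dq=J^{-1}\theta$,
$$
c_0=\ell(\Phi_0)=\sum_{j\ge0}(J^{-1}\theta)^j\big(F^2J^jf_j\big).
$$
The operator $J^{-1}\theta$ maps $F^2J^j\widehat\O$ into
$F^2J^{j-1}\widehat\O$. Hence $c_0\in F^2\,\widehat\O[1/p]$, and so $F^{-2}$ lies
in $\widehat\O[1/p]\cap\Z_p[[z]]=\widehat\O$. Its reduction modulo $p$ is
therefore a rational function.

\smallskip
{\sl Third step.} By \eqref{eq:FG} and Section~\ref{sec:th2}, we have
$F\equiv B_0F^p\pmod p$ with
$$
B_0(z)=\sum_{n=0}^{p-1}\frac{(5n)!}{n!^5}\,z^n .
$$
Thus $B_0^2\equiv(F^{-2})^{p-1}$ is a $(p-1)$-th power in $\mathbb F_p(z)$. But
modulo $p$ the polynomial $B_0^2$ has degree $2\lfloor(p-1)/5\rfloor$, which for
$p\ge7$ lies strictly between $0$ and $p-1$. This contradiction completes the
proof. \qed

\end{document}
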